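\documentclass[onecolumn,aps,pre,amssymb,amsmath]{revtex4}

\begin{document}

\title{Freezing of domain growth by uniform noise in a model of electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Striped domains order slowly, in part because the stripes pin the
domain walls. Noise is generally expected to release the walls, yet
voltage noise has been observed to slow and then freeze ordering in
electroconvection. We prove that purely multiplicative, spatially
uniform noise has this effect in a reduced model of zig and zag
domains with weak pinning. Small bounded noise of any spectrum
increases the pinning force by a factor that is exponential in the
product of the noise strength and the pinning wavenumber. For large
wavenumber, we obtain the growth rate and the critical noise strength
explicitly. When one random cycle is repeated, as in the experiment,
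the freezing is permanent, and domains that disappear without noise
can survive forever with it.

\end{abstract}

\maketitle

A system that is quenched into a regime with several equivalent states
breaks up into domains, and it orders through the motion of the walls
between them \cite{Bray}. When the domains are filled with stripes
\cite{CH}, a wall also feels a periodic force from the pattern, and
this force can stop it \cite{Pomeau,BV}. Boyer and Vi\~nals argued
that such pinning makes stripe phases glassy. In their analysis, the
force is exponentially small, with an exponent set by the complex
singularity of the wall profile that is nearest to the real axis
\cite{BV}.

Electroconvection in a nematic liquid crystal provides a simple
example, because only two roll orientations, zig and zag, compete
\cite{PD}. The walls parallel to the undistorted director are the most
strongly pinned \cite{Boyer}. Gomez-Solano and Boyer approximated this
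system by a Ginzburg-Landau equation for one orientational order
parameter in a periodic field \cite{GB}. For equations of this type, a
weak periodic heterogeneity is known to arrest coarsening once the
walls are far enough apart \cite{BDK}.

Most work on noise points toward faster ordering. Simulations find
that weak additive or multiplicative noise speeds up the coarsening of
stripes \cite{EVG,TS}, and noise can set pinned fronts in motion
\cite{BV,CFT,Locher}. Periodic driving has been studied for the
depinning of localized patterns \cite{GBK} and as a way to stabilize
chemically active droplets \cite{HKJZ}. The closest work to ours is
the experiment of Griffith and Dennin \cite{GD}. They added a
periodically repeated random signal to the voltage and found that
ordering slowed, with a plateau in the wall length above a critical
noise strength. They suggested that the likely cause was that their
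noise was neither purely additive nor purely multiplicative. We are
not aware of a theory of slowing or freezing by noise in this system.

Here we show that purely multiplicative noise is sufficient, provided
that it is uniform in space. Such noise does not push a free wall in
either direction. It makes the wall alternately sharper and broader,
and because pinning depends exponentially on the width, the sharp
episodes dominate. The idea that the closest approaches of complex
singularities control an average spectrum is due to Frisch and Morf
\cite{FM}. What is needed here is control of the moving singularity of
a wall, with errors that are uniform in the wavenumber and with no
assumption that the noise is slow.

The model is
\begin{equation}
\partial_t\phi=\nabla^2\phi+2[1+\eta\xi(t)]\phi-2\phi^3+p(\cos ky+b)
\label{model}
\end{equation}
on the $(x,y)$ plane, with $\phi>0$ for zig and $\phi<0$ for zag. For
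$\eta=b=0$, this is Eq.~(31) of Ref.~\cite{GB}, scaled so that a free
wall is $\tanh y$. The pinning field has strength $p>0$ and wavenumber
$k\ge1$. Walls are wide near onset, so large $k$ is the case of
interest. The bias $b\ge0$ represents the force that drives a wall, as
in the usual description of pinning \cite{BV,Boyer}. We also treat
$b=0$, where ordering is driven by the attraction between walls.

The noise strength is $\eta\ge0$. We take $\xi$ to be any stationary
ergodic process with zero mean, not identically zero, whose paths have
norm at most one in the H\"older space $C^\alpha(\mathbb R)$ for some
$0<\alpha<1$. The mean quench depth therefore does not change with
$\eta$. A single cycle of length $\tau$, repeated with a random time
origin, is a special case that we call periodic noise. Averages are
written $\langle\cdot\rangle$. The positive constants $c$ and $C$, and
those implied by $O(\cdot)$, may depend on the law of $\xi$ but not on
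$\eta$, $k$, $p$, or $t$.

To measure pinning, we use the wall $W(y,t)=\tanh y+O(\eta)$ that
solves Eq.~(\ref{model}) with $p=0$ for all $t$. The linearization
about it is
\[
\mathcal L=\partial_t-\partial_y^2-2(1+\eta\xi)+6W^2 .
\]
Let $\psi$ be the even, decaying solution of $\mathcal L^*\psi=0$ with
$\int\psi W_y\,dy=1$. Both $W$ and $\psi$ are constructed below.
Define
\[
P(t)=\int\psi\cos ky\,dy,\qquad B(t)=\int\psi\,dy,\qquad
b_c(\eta)=\frac{\langle P\rangle}{\langle B\rangle}.
\]
Without noise, $\psi=\frac34\,\mathrm{sech}^2y$, $B=3/2$, and
$P=P_0\equiv3\pi k/[4\sinh(\pi k/2)]$. We have three results, each
valid for $\eta$ below a constant $\eta_0>0$ that is independent of
$k$.

\medskip\noindent
\textit{Result 1.} The wall has singularities at
$y=\pm i[\pi/2-\delta(t)]$. For all $k\ge1$ and all $t$,
\begin{equation}
P(t)=P_0\,e^{k\delta(t)}[1+O(\eta)],\qquad B(t)=\tfrac32+O(\eta).
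\label{P}
\end{equation}
Here $\delta=\eta\delta_1+O(\eta^2)$, with
\begin{equation}
\delta_1(t)=\frac{3\pi}{2}\int_0^\infty
e^{-3s}\,\mathrm{erf}(\sqrt s)\,\xi(t-s)\,ds .
\label{delta}
\end{equation}
\medskip

The filter in Eq.~(\ref{delta}) has the transfer function
$3\pi/[2(3+i\omega)\sqrt{4+i\omega}]$, which never vanishes. Thus
$\delta_1$ has zero mean and positive variance, whatever the spectrum
of the noise. The function $G(s)=\langle e^{s\delta_1}\rangle$ then
has a strictly convex logarithm and increases from $1$ to $\infty$ on
$s\ge0$. Averaging Eq.~(\ref{P}) gives
\begin{equation}
\frac{b_c(\eta)}{b_c(0)}=G(k\eta)\,e^{O(\eta+k\eta^2)}\ge c\,e^{ck\eta}.
\label{bc}
\end{equation}

\medskip\noindent
\textit{Result 2.} Suppose that initially $|\phi|\le1$, with
$\phi=\mathrm{sgn}\,y$ outside a strip $|y|\le\mathrm{const}$. Let
$V=\langle B\rangle(b^2-b_c^2)^{1/2}$ if $b>b_c$, and $V=0$ otherwise.
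The zig domain grows at the rate $pV+o(p)$, in the sense that almost
surely
\begin{equation}
\lim_{p\to0}\ \limsup_{t\to\infty}\ \sup_{\phi(x,y,t)=0}
\Big|\frac{y}{pt}+V\Big|=0 .
\label{speed}
\end{equation}
If the noise is periodic, $b<b_c$, and $p$ is small enough, all the
walls remain in a fixed strip forever.
\medskip

To see the transition, take a bias $b=\Lambda b_c(0)$ with
$\Lambda>1$, so that the domain grows in the absence of noise. As
$k\to\infty$ with $s=k\eta$ fixed, Eq.~(\ref{bc}) gives
\begin{equation}
\frac{V(\eta)}{V(0)}\to
\left[\frac{\max\{\Lambda^2-G(s)^2,\,0\}}{\Lambda^2-1}\right]^{1/2}.
\label{scaling}
\end{equation}
This decreases strictly until it vanishes at the root $s_c>0$ of
$G(s_c)=\Lambda$. By convexity,
$|\ln G(s)-\ln\Lambda|\ge|s-s_c|(\ln\Lambda)/s_c$. The error in the
exponent of Eq.~(\ref{bc}) is at most $C/k+C(\eta+1/k)|s-s_c|$. For
large $k$, with $C$ and $\eta_0$ now depending on $\Lambda$, it
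follows that
\begin{equation}
V>0\ \text{ for }\ \eta<\frac{s_c}{k}-\frac{C}{k^2},\qquad
V=0\ \text{ for }\ \frac{s_c}{k}+\frac{C}{k^2}<\eta<\eta_0 .
\label{threshold}
\end{equation}

The last result needs no bias. By a band we mean a strip parallel to
the $x$ axis.

\medskip\noindent
\textit{Result 3.} Let $b=0$, let the noise be periodic, and put
$\ell_c=-\frac12\ln[p\,b_c(\eta)]$. There is a constant $C_0$ such
that the following hold for $p<p_0(k,\eta)$ and initial data with
$|\phi|\le1$.

(a) If initially $\phi=1$ on a band of width $\ell_c+C_0$, then
$\phi>0$ forever on a line within a distance $\pi$ of its midline.

(b) If initially $\phi=-1$ outside a band of width $\ell_c-C_0$, then
$\phi<0$ everywhere after a finite time.

The same statements hold with zig and zag exchanged.
\medskip

By Eq.~(\ref{bc}), noise lowers $\ell_c$ by at least $ck\eta-C$. For
large $k\eta$, there is therefore a range of widths for which the same
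initial domain disappears without noise and survives with it. An array
of alternating bands of such a width $\ell$ keeps a wall length per
unit area of at least $1/\ell$ for all time.

The proofs begin with the noiseless wall in the complex plane. Write
$T=\tanh z$, $S=\mathrm{sech}^2z$, $r=\mathrm{Re}\,z$, and
$L=-\partial_z^2+4-6S$, so that $LS=0$. Let
\[
\theta(r)=\tfrac14\min(|r|,1),\qquad
D=\{|\mathrm{Im}\,z|<\pi/2+\theta(r)\},\qquad
d(z)=\min(1,|z-i\pi/2|,|z+i\pi/2|).
\]
On $D$ we have $|T|\le C/d$, and $|S|$ is comparable to
$e^{-2|r|}/d^2$. For $n=2,3$, put $w_n=d^{-n}e^{-(n-2)|r|}$. Let $E_n$
be the Banach space of analytic functions $F$ on $D$ with
$\|F\|=\sup|F|/w_n<\infty$ and $\int_{\mathbb R}SF=0$, taken odd for
$n=2$ and even for $n=3$. We will move the singularity with the odd
function
\[
g(z)=\tfrac32\tanh(z/2)+\tfrac12\tanh^3(z/2).
\]
It and its derivatives are bounded on $D$, with $g(i\pi/2)=i$ and
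$g'(i\pi/2)=0$.

\medskip\noindent
\textit{Lemma.} For $\mathrm{Re}\,\lambda\ge-1$ and $F\in E_n$, the
equation $(\lambda+L)u=F$ has a unique solution in $E_n$, and
\begin{equation}
\|u\|\le C\|F\|/(1+|\lambda|).
\label{res}
\end{equation}
If $u$ and $Lu$ have norms at most one in $E_n$, then
\begin{align}
n=3:&\quad |u|+d|u'|+d^2|u''|\le Cd^{-2}e^{-|r|},\label{dom3}\\
n=2:&\quad u=\delta gS+v,\qquad |v|+d|v'|+d^2|v''|\le C.\label{dom2}
\end{align}
Here $\delta=\delta[u]\equiv-i\lim_{z\to i\pi/2}u/S$, and
$|\delta[u]|\le C\|u\|$.
\medskip

Uniqueness holds because the spectrum of $L$ on the real line is
$\{0,3\}\cup[4,\infty)$ and the zero mode $S$ is excluded. For
existence, take $\|F\|=1$ and set
\[
\kappa=\sqrt{4+\lambda},\qquad
f_\pm=e^{\mp\kappa z}(3T^2\pm3\kappa T+\kappa^2-1).
\]
The functions $f_\pm$ solve the homogeneous equation and have the
Wronskian $\Delta=2\kappa(\kappa^2-1)\lambda$. Thus
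\begin{equation}
u(z)=\frac1\Delta\left[f_+(z)\int_{-\infty}^zf_-F
+f_-(z)\int_z^{\infty}f_+F\right].
\label{green}
\end{equation}
This has the parity of $F$, so we need only consider
$\mathrm{Im}\,z\ge0$. Note that $\mathrm{Re}\,\kappa\ge\sqrt3$ and
$|\mathrm{Im}\,\kappa|\le\mathrm{Re}\,\kappa$. Assume first that
$|\lambda|\ge1$, so that $|\Delta|\ge c|\kappa|^5$.

On $D_\kappa=\{|\mathrm{Im}\,z|\le\pi/2+\theta(r)-1/|\kappa|\}$, we
have $d\ge c/|\kappa|$, and so
$|\kappa f_\pm|+|f_\pm'|\le C|\kappa|^3|e^{\mp\kappa z}|$. For
$z\in D_\kappa$, integrate along the curve through $z$ on which
$\mathrm{Im}\,z'-\theta(\mathrm{Re}\,z')$ is constant. It stays in
$D_\kappa$ and has slope at most $1/4$. At horizontal distance $s$
from $z$, the exponentials in Eq.~(\ref{green}) contribute at most
$\exp(-\frac34s\,\mathrm{Re}\,\kappa)$, while
$w_n(z')\le C(1+|\kappa|s)^3e^sw_n(z)$. Since
$\frac34\mathrm{Re}\,\kappa-1\ge c|\kappa|$, we obtain
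\begin{equation}
|\kappa^2u|+|\kappa u'|\le Cw_n\qquad\text{on }D_\kappa .
\label{outer}
\end{equation}

Any other point $z$ lies vertically above a point $z_*$ on the upper
edge of $D_\kappa$, at a distance of at most $1/|\kappa|$. The
function $h=u/S$ satisfies
\begin{equation}
(S^2h')(z)=(S^2h')(z_*)+\int_{z_*}^z(\lambda S^2h-SF)\,dz' .
\label{volterra}
\end{equation}
On this segment $d(z')\ge c[d(z)+|z-z'|]$, and hence
$|S(z')/S(z)|\le C$. Put $A=d(z_*)^{2-n}e^{(4-n)|r|}$ and
$\mathcal E=|\kappa^2h|+|\kappa h'|$. Equation~(\ref{outer}) gives
$\mathcal E(z_*)\le CA$. The contribution of $F$ to $h'(z)$ is at most
\[
Ce^{(4-n)|r|}d^{2-n}\min(d,1/|\kappa|)\le CA/|\kappa|,
\]
where we used $d(z_*)\le d(z)+1/|\kappa|$. Therefore
$\mathcal E(z)\le CA+C|\kappa|\int_{z_*}^z\mathcal E\,|dz'|$, and
Gronwall's inequality gives $\mathcal E\le CA$. Because
$d(z)\le Cd(z_*)$, this proves Eq.~(\ref{res}) for $|\lambda|\ge1$.

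At $\lambda=0$ we have $f_\pm=3S$, so the bracket in
Eq.~(\ref{green}) vanishes. Thus $u$ is analytic in $\lambda$ on the
unit disk, and the maximum modulus principle gives Eq.~(\ref{res})
there. The identity $\lambda\int Su=\int SF=0$, with continuity at
$\lambda=0$, shows that $u\in E_n$.

For the remaining claims, take $\lambda=1$ and $F=u+Lu$. The estimates
above give $|h|+|h'|\le Ce^{(4-n)|r|}$ on $D$. Together with the
differential equation, this proves Eq.~(\ref{dom3}). For $n=2$,
Eq.~(\ref{volterra}) gives $h'=O(d)$ near $i\pi/2$, and then
$h''=4Th'+h-F/S=O(1)$. Hence $h$ has a limit $i\delta$ there. The
function $h-\delta g$ and its first two derivatives are $O(d^2)$,
$O(d)$, and $O(1)$. Multiplying by $S$ gives Eq.~(\ref{dom2}) near the
poles. Elsewhere $u$, $u'$, and $u''$ are bounded. This proves the
lemma.

We combine the lemma with a standard theorem \cite{Lunardi}. If a
closed operator $L$ on a Banach space $E$ obeys Eq.~(\ref{res}) for
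$\mathrm{Re}\,\lambda\ge-1$, then $e^{-sL}$ is an exponentially
decaying analytic semigroup. For $F\in C^\alpha(\mathbb R;E)$, the
unique bounded solution of $u_t+Lu=F$ is
$u=\int_0^\infty e^{-sL}F(t-s)\,ds$, and the $C^\alpha$ norms of $u$,
$u_t$, and $Lu$ are bounded by a constant times that of $F$. The
domain of $L$ need not be dense.

To construct the noisy wall, take an unknown $u(t)=\delta(t)gS+v(t)$
as in Eq.~(\ref{dom2}), and put
\begin{equation}
y=z-\delta(t)g(z),\qquad J=1-\delta g',\qquad W(y,t)=T(z)+v(z,t).
\label{coords}
\end{equation}
Substitute this in Eq.~(\ref{model}) with $p=0$ and use
$L(gS)=-g''S-2g'S'$. The result is $u_t+Lu=2\eta\xi(T+v)+N$, where
\begin{align*}
N={}&-\dot\delta g\Big[\frac{S+v'}{J}-S\Big]
+(J^{-2}-1-2\delta g')S'+(J^{-2}-1)v''\\
&+\delta g''\Big[\frac{S+v'}{J^3}-S\Big]-6Tv^2-2v^3 .
\end{align*}
Since $g'=O(d)$, every term is odd and $O(d^{-2})$. By the lemma, $N$
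is an $E_2$-valued analytic function of $(u,\dot\delta)$ near zero,
with $u$ in the domain of $L$, and it vanishes to second order. Also,
$\dot\delta$ is controlled by $u_t$, because $\delta[\cdot]$ is
bounded in the norm of $E_2$. The theorem just quoted therefore turns
the equation into a contraction on a ball of radius $C\eta$, and
\[
u(t)=\eta\int_0^\infty e^{-sL}(2T)\,\xi(t-s)\,ds+O(\eta^2).
\]
The iteration keeps $\delta$ real and commutes with time shifts, so
$W$ is stationary and ergodic, and it is periodic if $\xi$ is. On the
real axis, $W=\tanh y+O(\eta)$ and $W_y=\mathrm{sech}^2y+O(\eta)$.
Since $v$ is bounded, $W$ is singular at $y=\pm i(\pi/2-\delta)$.

It follows that $\delta_1$ is the convolution of $\xi$ with a kernel
whose Laplace transform is $\delta[(\lambda+L)^{-1}2T]$. To evaluate
this, put $z=i\pi/2+\zeta$ and $F=2\coth\zeta$ in Eq.~(\ref{green}).
Expansion about $\zeta=0$ gives
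\begin{align*}
f(\zeta)&\equiv e^{-\kappa\zeta}(3\coth^2\zeta+3\kappa\coth\zeta+\kappa^2-1)
=3\zeta^{-2}+1-\kappa^2/2+O(\zeta^2),\\
\Phi(\zeta)&\equiv\int_\zeta^\infty2f(\zeta')\coth\zeta'\,d\zeta'
=3\zeta^{-2}+\lambda\ln\zeta+\mathrm{const}+O(\zeta^2),
\end{align*}
with the principal logarithm. As $\zeta\to0$ along the negative
imaginary axis,
\[
u=\frac{f(-\zeta)\Phi(\zeta)-f(\zeta)\Phi(-\zeta)}{\Delta}
=-\frac{3\pi i\lambda}{\Delta\,\zeta^2}+O(1).
\]
Since $S\sim-\zeta^{-2}$, the transform is
$3\pi\lambda/\Delta=3\pi/[2(\lambda+3)\sqrt{\lambda+4}]$. Its inverse
is the kernel in Eq.~(\ref{delta}).

Next consider $\psi(y,t)=q(z,t)$. The adjoint equation is
$-q_t+Lq=\mathcal Rq$, with
\[
\mathcal Rq=\Big(\frac{\dot\delta g}{J}+\frac{\delta g''}{J^3}\Big)q'
+(J^{-2}-1)q''+(2\eta\xi-12Tv-6v^2)q .
\]
If $q$ obeys Eq.~(\ref{dom3}), then $|\mathcal Rq|\le C\eta w_3$, and
the same bound holds for H\"older norms in time. Write
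$q=m(t)S+\tilde u$ with $\tilde u(t)\in E_3$, and solve
\[
-\tilde u_t+L\tilde u=\mathcal Rq-\tfrac34S\int S\,\mathcal Rq\,dz,
\qquad m=\tfrac34\Big(1-\int qv'\,dz\Big).
\]
With time reversed, this is again a contraction. The second equation
says that $\int\psi W_y\,dy=1$, and it shows that $m$ is
differentiable. The first says that $\mathcal L^*\psi=\nu(t)S$ for
some $\nu$. But $\mathcal LW_y=0$, so
\[
0=\frac{d}{dt}\int\psi W_y\,dy=-\nu\int S(S+v')\,dz,
\]
and $\nu=0$. This constructs a stationary $\psi$, with
\begin{equation}
qJ=\tfrac34S+O(\eta\,d^{-2}e^{-|r|})\qquad\text{on }D.
\label{q}
\end{equation}

The estimate for $B=\int qJ\,dz$ is now immediate. In
$P=\int qJe^{ik(z-\delta g)}dz$, and in $P_0$, move the contour to the
curve $\Gamma$ given by $\mathrm{Im}\,z=\pi/2+\theta(r)-1/k$. Then
\[
P-P_0e^{k\delta}=e^{k\delta}\int_\Gamma e^{ikz}
\Big[qJe^{-ik\delta(g-i)}-\tfrac34S\Big]dz .
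\]
On $\Gamma$, $d$ is comparable to $1/k+\theta$ and $|g-i|\le Cd$. For
small $\eta$, this gives
$|e^{-ik\delta(g-i)}-1|\le C\eta e^{k\theta}$, whereas
$|e^{ikz}|=e^{1-\pi k/2-k\theta}$. By Eq.~(\ref{q}), the integral is
bounded by
\[
C\eta e^{-\pi k/2}\int_\Gamma d^{-2}e^{-|r|}|dz|
\le C\eta ke^{-\pi k/2}\le C\eta P_0 .
\]
This completes the proof of Result 1.

For the other two results, we use upper and lower solutions of the
kind introduced by Fife and McLeod \cite{FMc}. Comparison methods for
fronts with time-periodic coefficients were developed in
Ref.~\cite{ABC}. From here on all variables are real. A subscript $M$
denotes the average over $[t,t+M]$. For any bounded Lipschitz function
$R(y)$, there is a $Q$, bounded together with $Q_y$, such that
\begin{equation}
\mathcal LQ=R-\gamma_M(t)W_y,\qquad \gamma(t)=\int\psi R\,dy .
\label{corr}
\end{equation}
Indeed, $\mathcal L=\partial_t+L+O(\eta)$, and $e^{-tL}$ decays
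exponentially on bounded functions orthogonal to $S$. A contraction
thus gives a bounded solution of
$\mathcal LQ=R-\tilde\gamma(t)W_y$, with $\tilde\gamma$ chosen to keep
$Q$ orthogonal to $S$. It satisfies
$\frac{d}{dt}\int\psi Q\,dy=\gamma-\tilde\gamma$. Subtracting
\[
\Big[\int\psi Q\,dy+\int_0^M(1-s/M)\gamma(t+s)\,ds\Big]W_y
\]
from $Q$ gives Eq.~(\ref{corr}). Parabolic estimates bound $Q_y$.

Let $\beta(y)=\max(1-|y|,0)$ and $H=\int\psi\beta\,dy\ge c$. Given
constants $b_1$ and $b_2$, let $Q(y,t;Y)$ correspond to
$R=\cos k(y+Y)+b_1-b_2\beta(y)$. Define
\begin{align}
\Psi_\pm&=W(y-Y,t)+pQ(y-Y,t;Y)\pm\sigma e^{-t},\nonumber\\
\dot Y&=-p\,(P_M\cos kY+b_1B_M-b_2H_M)\mp6\sigma e^{-t}.
\label{Y}
\end{align}
Write Eq.~(\ref{model}) as $\mathcal N[\phi]=pb$, with all the other
terms on the left. By Eq.~(\ref{corr}),
\begin{equation}
\mathcal N[\Psi_\pm]=p[b_1-b_2\beta(y-Y)]+O_*(p^2)
\pm\sigma e^{-t}\big[6W_y+6W^2-3+O(\eta+\sigma)+O_*(p)\big].
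\label{barrier}
\end{equation}
The constants in $O_*$ may also depend on $k$, $\eta$, $M$, $b_1$, and
$b_2$. Since $W_y+W^2=1+O(\eta)$, we can fix a small $\sigma>0$ for
which the last bracket exceeds $2$. We then reduce $\eta_0$ so that
$|W-\tanh y|\le\sigma/8$.

We also need an elementary trapping property. Suppose that
$\dot Y=F(Y)+e(t)$ with $\int|e|\,dt\le6\sigma$, where $F$ has period
$2\pi/k$ and is nonnegative on an interval that fills a fraction
$\rho$ of each period. Downward motion in these intervals is due only
to $e$, so
\begin{equation}
Y(t)\ge Y(0)-6\sigma/\rho-2\pi/k .
\label{trap}
\end{equation}
The same argument applies with the signs reversed.

To prove Result 2, take $b_2=0$ and use $b_1=b_\pm$ in $\Psi_\pm$,
where $b_-<b<b_+$. Call the two positions $Y_\pm$. For small $p$,
Eq.~(\ref{barrier}) shows that $\Psi_+$ is an upper solution and
$\Psi_-$ is a lower solution. They enclose the initial data if
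$-Y_+(0)$ and $Y_-(0)$ are large. By the comparison principle, every
zero of $\phi$ then satisfies $Y_+-C\le y\le Y_-+C$.

For periodic noise with $b<b_c$, choose $M=\tau$ and $|b_\pm|<b_c$.
The drift in Eq.~(\ref{Y}) is then independent of time and takes both
signs. By Eq.~(\ref{trap}), $Y_\pm$ are bounded, which proves
permanent freezing.

For general noise, extend $V$ to an odd function of the bias. We can
choose $|b_\pm|>b_c$ with $V(b_\pm)$ arbitrarily close to $V(b)$. When
$b\le b_c$, this means taking $b_\pm$ just outside $[-b_c,b_c]$. The
function
\[
\Theta(Y)=\int_0^Y\frac{dY'}{\langle B\rangle b_\pm+\langle P\rangle\cos kY'}
=\frac{Y}{V(b_\pm)}+O_*(1)
\]
satisfies
\[
|\dot\Theta+p|\le C_1\big(p|P_M-\langle P\rangle|
+p|B_M-\langle B\rangle|+e^{-t}\big)
\]
along $Y_\pm$, with $C_1$ independent of $M$ and $p$. By the pointwise
ergodic theorem, $\limsup|\Theta/(pt)+1|$ is almost surely at most
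$C_1\big\langle|P_M-\langle P\rangle|+|B_M-\langle B\rangle|\big\rangle$.
By the mean ergodic theorem, this vanishes as $M\to\infty$. Letting
$p\to0$, then $M\to\infty$, and finally $V(b_\pm)\to V(b)$ proves
Eq.~(\ref{speed}).

Result 3 requires the tails of the wall. Let $a(t)=1+O(\eta)$ be the
positive periodic solution of $\dot a=2(1+\eta\xi-a^2)a$. It has
$\langle a^2\rangle=1$. We have $W_y>0$ for $|y|\le2$, and the maximum
principle for $\mathcal L$ extends this to all $y$. The function
$U=1-W/a$ obeys
\[
U_t=U_{yy}-2W(a+W)U .
\]
For $y\ge2$, we have $2W(a+W)\ge3$, and $U(2,t)>0$. Hence
$0<U\le Ce^{-y}$ there, and so $0\le4a^2-2W(a+W)\le Ce^{-y}$. Let
$K(t)=\exp[4\int_0^t(1-a^2)\,dt']$, which is periodic. For large $y$,
$Ke^{-2y}$ is a lower solution and $K(e^{-2y}-e^{-5y/2})$ is an upper
solution. Therefore
\begin{equation}
ce^{-2y}\le a-W\le Ce^{-2y}\qquad(y\ge0),
\label{tail}
\end{equation}
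and $W_y\le Ce^{-2|y|}$ by parabolic estimates.

For walls at $y=\mp Z$ with $Z\ge2$, put $W_1=W(Z+y,t)$,
$W_2=W(Z-y,t)$, and $\Psi_0=W_1+W_2-a$. For fixed $Z$ and $p=0$,
\[
\mathcal N[\Psi_0]=I\equiv6(a-W_1)(a-W_2)(W_1+W_2).
\]
Because $W$ is odd and increasing, $W_1+W_2>0$. With
$\bar\beta=\beta(Z+y)+\beta(Z-y)$, Eq.~(\ref{tail}) gives
\begin{equation}
ce^{-4Z}\bar\beta\le I\le Ce^{-4Z}.
\label{I}
\end{equation}
Take $M=\tau$ and a smooth $\chi$ with $\chi(s)+\chi(-s)=1$ and
$\chi(s)=0$ for $s\ge1/2$. The barriers for a band are
\begin{align*}
\Psi_\pm&=\Psi_0+p\chi(y/Z)Q(Z+y,t;-Z)+p\chi(-y/Z)Q(Z-y,t;-Z)
\pm\sigma e^{-t},\\
\dot Z&=p\,\big(\langle P\rangle\cos kZ+b_1\langle B\rangle
-b_2\langle H\rangle\big)\pm6\sigma e^{-t}.
\end{align*}
The calculation in Eq.~(\ref{barrier}) applies to each wall.
Derivatives of the cutoffs add $O_*(p/Z)$, the tails add
$O_*(pe^{-Z})$, and the bracket multiplying $\sigma e^{-t}$ remains
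positive for large $Z$. Thus
\begin{equation}
\pm\big\{\mathcal N[\Psi_\pm]-I-p(b_1-b_2\bar\beta)\big\}
\ge-O_*(p^2+p/Z).
\label{two}
\end{equation}
After a translation by a multiple of $2\pi/k$, the midline of the
initial band is within $\pi$ of $y=0$.

For part (a), use $\Psi_-$ with $b_1=-b_c/2$ and $b_2=0$. It lies below
the initial data if $Z(0)=(\ell_c+C_0)/2-C$. The drift
$p\langle P\rangle(\cos kZ-\frac12)$ is nonnegative on a third of each
period, so Eq.~(\ref{trap}) gives $Z\ge Z(0)-C$. For large $C_0$,
Eq.~(\ref{I}) then gives $I\le pb_c/4$ at all times. Since
$Z(0)\to\infty$ as $p\to0$, Eq.~(\ref{two}) shows that $\Psi_-$ is a
lower solution for small $p$. It is positive at $y=0$, which proves
(a).

For part (b), use $\Psi_+$ with $b_1=b_c$ and
$b_2=3\langle P\rangle/\langle H\rangle\le Cb_c$. It lies above the
initial data if $Z(0)=(\ell_c-C_0)/2+C$. Now
$\dot Z\le-p\langle P\rangle+6\sigma e^{-t}$, so $Z\le Z(0)+6\sigma$.
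For large $C_0$, Eq.~(\ref{I}) gives $I\ge pb_2\bar\beta$. By
Eq.~(\ref{two}), $\Psi_+$ is an upper solution until $Z$ falls to a
value $Z_0$ that is independent of $p$. This takes a finite time that
diverges as $p\to0$. At the last multiple of $\tau$ before then,
$\phi\le\Psi_0|_{Z=Z_0+1}+o(1)$ uniformly in space.

It remains to see that this last band closes when $p=0$. Since
$I\ge0$, the solution that starts from $\Psi_0$ decreases from one
period to the next. Its limit is a periodic solution $\phi_\infty$
between $-a$ and $\Psi_0$. The convergence is uniform, because
$\Psi_0+a\to0$ as $|y|\to\infty$. If $\phi_\infty\not\equiv-a$, there
is a least $Z_*$ with $\phi_\infty\le W(Z_*+y,t)$. This inequality is
strict by the strong maximum principle, and the gap tends to $2a$ as
$y\to+\infty$. It therefore survives a small decrease of $Z_*$ on any
half-line $y\ge-y_0$. Choose $y_0$ so that both functions are below
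$-0.9$ for $y\le-y_0$. The reaction term is decreasing in that range,
so the maximum principle extends the inequality to all $y$. This
contradicts the choice of $Z_*$, and so $\phi_\infty=-a$.

By continuous dependence over a finite time, $\phi\le-1/2$ everywhere
at some later time when $p$ is small. The constant $-1/2$ is an upper
solution, so (b) follows. The symmetry $\phi\to-\phi$, $y\to y+\pi/k$
exchanges zig and zag, which completes the proof of Result 3.

These results show that slowing, a critical noise strength, and a
plateau in the wall length can all be produced by purely
multiplicative noise with no change in the mean quench depth. They
have definite limits. Equation~(\ref{model}) is a phenomenological
reduction in which only walls parallel to the director are pinned. The
limit $p\to0$ is taken at fixed $k$, and we have not proved the growth
law for fixed $p$ as $k\to\infty$. Nor do we account for the measured
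threshold of $0.07$ in Ref.~\cite{GD}. The relaxation time of the
pattern there is of order one second and the waveform repeats at
500~Hz, where the filter in Eq.~(\ref{delta}) is weaker than at zero
frequency by a factor of order $10^4$. An explanation of that value
will probably need the charge and director dynamics that
Eq.~(\ref{model}) leaves out.

The mechanism can be tested by modulating the quench depth on the time
scale of the pattern. For $\eta\xi=A_0\cos\omega t$, $G$ is given by
the modified Bessel function $I_0$, and to leading order in $1/k$,
Eq.~(\ref{threshold}) puts the freezing transition at
\[
A_0=\frac{2\,I_0^{-1}(\Lambda)}{3\pi k}\,
(9+\omega^2)^{1/2}(16+\omega^2)^{1/4},
\]
where $I_0^{-1}$ is the inverse function. The wall width, and hence
$k$, grows as $\epsilon^{-1/2}$ at small quench depth $\epsilon$. For
given $\Lambda$ and scaled frequency $\omega$, the model therefore
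predicts that the relative modulation needed to freeze a wall vanishes
as $\epsilon^{1/2}$ near onset.

\end{document}
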